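# A short proof of the comparison between quasi-BPS categories and BPS cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pădurariu and Toda proved that, for a symmetric quiver with potential, the cycle map identifies the associated graded of the topological K-theory of a quasi-BPS category with monodromy invariant BPS cohomology. We give a shorter proof, for all symmetric quivers, potentials, dimension vectors and weights. We first describe the image of the Chern character by conditions on the restrictions of a cohomology class to fixed loci. Multiplication by the Weyl denominator then reduces the computation to a torus, where small resolutions are available. Artin's vanishing theorem matches the BPS sheaves of the group with those of the torus.

## 1. Introduction

### 1.1. Background

Let $(Q,W)$ be a symmetric quiver with potential and $d$ a non-zero dimension vector. Let $\mathcal X(d)=R(d)/G(d)$ be the stack of representations and $X(d)$ its good moduli space.

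The BPS invariants of $(Q,W)$ have two refinements. One is the BPS cohomology of Davison–Meinhardt [DM]. The other is the quasi-BPS category
$$\mathbb S(d;\delta)\subset \mathrm{MF}(\mathcal X(d),\operatorname{Tr}W).$$
It depends on a Weyl-invariant real weight $\delta$, and is built from the noncommutative resolutions of Špenko–Van den Bergh [SVdB]. Pădurariu–Toda [PT] compared the two refinements using Blanc's topological K-theory [Bl].

### 1.2. The main result

Let $\varphi^{\rm inv}$ be the cone of $1-\mathrm T$ on the vanishing cycle functor of $\operatorname{Tr}W$, where $\mathrm T$ is the monodromy. The Chern character defines a filtration on topological K-theory, and its leading term is an injective cycle map
$$\mathrm c\colon \mathrm{gr}_\ell K_i^{\rm top}(\mathbb S(d;\delta))_{\mathbb Q}\to H^{2\dim\mathcal X(d)-2\ell-i}(\mathcal X(d),\varphi^{\rm inv}\mathbb Q).$$

The weight $\delta$ determines a set $S^d_\delta$ of partitions of $d$. It also determines a complex $\mathcal{BPS}_{d,\delta}$ on $X(d)$, which is a sum of symmetric products of BPS sheaves indexed by $S^d_\delta$. The Hall product embeds the cohomology of its monodromy invariant version in the target of $\mathrm c$. The definitions are recalled in Section 2.

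We reprove the main theorem of [PT].

**Theorem 1.1** ([PT, Theorem 1.2]; Theorem 5.2 below). *For all $(Q,W)$, $d$, $\delta$ and $i,\ell\in\mathbb Z$, the cycle map is an isomorphism*
$$\mathrm c\colon \mathrm{gr}_\ell K_i^{\rm top}(\mathbb S(d;\delta))_{\mathbb Q}\xrightarrow{\ \cong\ }H^{\dim\mathcal X(d)-2\ell-i+1}(X(d),\mathcal{BPS}^{\rm inv}_{d,\delta}).$$

The numerical statements [PT, Theorem 1.1 and Corollary 1.3] also follow, see Corollary 5.3. We do not discuss the sheaf-theoretic variant [PT, Theorem 1.5] or the applications to preprojective algebras.

### 1.3. Ingredients of the proof

The proof in [PT] has two halves. The first adds loops to the quiver by Knörrer periodicity, constructs coproduct-like maps for all partitions, and computes their effect on the summands of the decomposition theorem. The second develops relative topological K-theory for semiorthogonal summands and locates the BPS sheaves inside it. The argument also uses a Grothendieck–Riemann–Roch theorem for matrix factorizations.

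Our proof needs none of these results. It has three steps.

1. We identify $K^{\rm top}_*(\mathbb S(d;\delta))_{\mathbb Q}$ with the space of cohomology classes whose restrictions to fixed loci are exponential sums with bounded exponents (Theorem 3.5). After this step, no categories appear.
2. We compute the leading terms of these classes when $G(d)$ is a torus (Theorem 4.2).
3. For general $G(d)$, both sides of Theorem 1.1 are the anti-invariant parts of their analogues for the maximal torus. For the left side this follows at once from the first step. For the right side it follows from Artin vanishing (Lemma 5.1).

Besides the construction of the Chern character, there are two substantial inputs. The first is the decomposition theorem for quivers with zero potential [MR, DM], which is already needed to state Theorem 1.1. The second is the window theorem of Halpern-Leistner–Sam [HLS] for smooth GIT quotients. It takes the place of the semiorthogonal decompositions used in [PT].

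### 1.4. Related works

That a bound on weights gives a bound on the degree of the leading term is used in [PT, Section 9]; see also [P]. The toric case with zero potential and coprime weight is deduced from [HLS] and a small resolution in [PT, Section 11.1]. Such small resolutions were studied by Reineke [R2].

Intersection cohomology and BPS cohomology have been described by degree bounds by Kiem [Ki] and, for zero potential, by Jindal–Neguţ [JN]. A related description of nonabelian stable envelopes appears in [COZZ]. Lemma 3.3 adapts the argument of Atiyah–Bott [AB], in the form used for the uniqueness of stable envelopes in [MO].

For zero potential, Theorem 4.2 is a statement about zonotopal algebras, close to those of Holtz–Ron [HR] and Berget [Be]. Reineke–Rhoades–Tewari [RRT] related these algebras to Donaldson–Thomas invariants. The passage to Weyl anti-invariants goes back to Ellingsrud–Strømme [ES], and was used for Donaldson–Thomas invariants in [HLRV].

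We know no earlier source for Theorem 3.5, or for the use of Artin vanishing in Lemma 5.1.

### 1.5. Plan of the paper

Section 2 contains the definitions and the quoted results. Sections 3, 4 and 5 carry out the three steps above. Section 6 gives an example.

## 2. Preliminaries

### 2.1. Notations and conventions

We work over $\mathbb C$. Sheaves have rational coefficients and functors are derived. For a dg-category $\mathcal C$, we write
$$K(\mathcal C)=K_0^{\rm top}(\mathcal C)_{\mathbb Q}\oplus K_1^{\rm top}(\mathcal C)_{\mathbb Q}.$$

If $H$ is a graded vector space which is bounded below, $\widehat H$ denotes the product of its graded pieces. For $0\ne y\in\widehat H$, let $\operatorname{in}(y)$ be its non-zero component of lowest degree. For a subspace $V\subset\widehat H$, let $\operatorname{in}V$ be the span of the leading terms of its elements.

The space $\operatorname{in}V$ is the associated graded of $V$. So $\dim V=\dim\operatorname{in}V$ whenever the latter is finite, and $\operatorname{in}$ commutes with taking isotypic components for a finite group.

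### 2.2. Quivers and quasi-BPS categories

Let $Q=(I,E)$ be a symmetric quiver. After deleting vertices, we assume that $d^i>0$ for all $i\in I$. We drop $d$ from the notation, and write
$$\pi\colon\mathcal X=R/G\to X=R/\!\!/G.$$
Let $T\subset G$ be the diagonal torus, $M$ its weight lattice, $\mathfrak S$ the Weyl group, and $\rho$ the half-sum of the positive roots. **From now on, $\operatorname{Tr}W$ is replaced by an arbitrary $G$-invariant regular function $f$ on $R$.**

The standard basis $(x_a)$ of $M$ is indexed by
$$\Omega=\{(i,n)\mid i\in I,\ 1\le n\le d^i\}.$$
A subset $J\subset\Omega$ has a dimension vector. It also defines a cocharacter $\lambda_J$, with $\langle\lambda_J,x_a\rangle=1$ for $a\in J$ and $0$ otherwise. We write $\chi(J)=\langle\lambda_J,\chi\rangle$ for $\chi\in M_{\mathbb R}$, and $Z^J$ for the $\lambda_J$-fixed locus of a $T$-variety $Z$.

The non-zero weights of $R$ come in pairs $\pm(x_a-x_b)$. Let $r(J)=\frac12\operatorname{codim}R^J$ be the number of pairs $\pm\beta$ with $\beta(J)\neq0$. Summing over the weights of $R$, we define
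$$\mathbf W=\tfrac12\sum_\beta[0,\beta]=\{\chi\in M_{\mathbb R} : |\chi(J)|\le r(J)/2\text{ for all }J\}.\tag{2.1}$$
The second equality holds because the support function of $\mathbf W$ takes the value $r(J)/2$ at $\pm\lambda_J$ and is linear on the chambers of the braid arrangement. These chambers are generated by $-\lambda_\Omega$ and cocharacters $\lambda_J$.

Let $\delta\in M_{\mathbb R}^{\mathfrak S}$. The category $\mathbb M(\delta)\subset D^b(\mathcal X)$ is generated by the bundles $\mathcal O\otimes\Gamma(\chi)$, where $\Gamma(\chi)$ is the irreducible representation of highest weight $\chi$ and
$$\chi+\rho\in\delta+\mathbf W.$$
The quasi-BPS category $\mathbb S(\delta)\subset\mathrm{MF}(\mathcal X,f)$ consists of the matrix factorizations whose factors are direct sums of these bundles.

### 2.3. Sets of partitions

For a cocharacter $\lambda$ of $T$, put
$$n_\lambda=\sum_{\pm\beta}|\langle\lambda,\beta\rangle|-\sum_{\alpha>0}|\langle\lambda,\alpha\rangle|,$$
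where the sums run over the pairs of weights of $R$ and over the positive roots. A partition of $d$ belongs to $S^d_\delta$ if $n_\lambda/2+\langle\lambda,\delta\rangle\in\mathbb Z$ for every $\lambda$ whose level sets in $\Omega$ have the parts as their dimension vectors.

Since $|n|\equiv n \pmod 2$, the class of $n_\lambda/2+\langle\lambda,\delta\rangle$ in $\mathbb R/\mathbb Z$ is additive in $\lambda$. Its value at $\lambda_J$ is
$$\kappa(J)=\delta(J)-\rho(J)+r(J)/2\in\mathbb R/\mathbb Z.$$
This depends only on the dimension vector of $J$, so $\kappa$ is a homomorphism $\mathbb Z^I\to\mathbb R/\mathbb Z$. Thus *$S^d_\delta$ consists of the partitions whose parts all lie in $\ker\kappa$.*

Put $\varepsilon(J)=1$ if $\kappa(J)=0$, and $\varepsilon(J)=0$ otherwise. The set
$$\Sigma(J)=\big[\delta(J)-r(J)/2,\ \delta(J)+r(J)/2\big]\cap\big(\rho(J)+\mathbb Z\big)$$
has $r(J)+\varepsilon(J)$ elements, and $\Sigma(\sigma J)=\Sigma(J)$ for $\sigma\in\mathfrak S$.

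Let $\mathbf p=(J_1,\dots,J_k)$ be an ordered partition of the set $\Omega$, whose blocks have dimension vectors $d_1,\dots,d_k$. We call $\mathbf p$ *admissible* if $(d_j)\in S^d_\delta$. Choose a cocharacter $\lambda$ which takes strictly decreasing values on the blocks, and put
$$\mathcal X_{\mathbf p}=R^\lambda/G^\lambda=\prod_j\mathcal X(d_j),\qquad X_{\mathbf p}=\prod_jX(d_j),\qquad N_{\mathbf p}=R^{\lambda<0}.$$
Let $\mathrm{eu}_{\mathbf p}\in H^*(BT)$ be the product of the weights of $N_{\mathbf p}$. Reordering the blocks changes it only by a sign.

### 2.4. Monodromy invariant vanishing cycles

For a smooth quotient stack $\mathcal U$ with a function $f$, and for a complex $\mathcal F$ on a variety with a function $f$, put
$$H(\mathcal U)=H^*(\mathcal U,\varphi_f^{\rm inv}\mathbb Q),\qquad \Phi(\mathcal F)=H^*(\varphi_f^{\rm inv}\mathcal F).$$
The space $H(\mathcal U)$ is a module over $H^*(\mathcal U,\mathbb Q)$. It has pull-backs, and push-forwards for proper representable maps.

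Let $U$ be a smooth $G$-variety. The Leray–Hirsch theorem for $U/T\to U/G$ gives
$$H(U/T)=H(U/G)\otimes_{H^*(BG)}H^*(BT).$$
We regard $H(U/G)$ as a subspace of $H(U/T)$. Put
$$\Delta=\prod_{\alpha>0}\alpha,\qquad D=\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})=\sum_{\sigma\in\mathfrak S}\operatorname{sgn}(\sigma)e^{\sigma\rho}.$$
The series $D$ is $\Delta$ times an invariant unit with constant term $1$. So there are isomorphisms onto the anti-invariants
$$\Delta\colon H(U/G)\xrightarrow{\cong}H(U/T)^{\rm sgn},\qquad D\colon\widehat H(U/G)\xrightarrow{\cong}\widehat H(U/T)^{\rm sgn}.\tag{2.2}$$
We write $\mathfrak S_{\mathbf p}$ and $\Delta_{\mathbf p}$ for the analogues of $\mathfrak S$ and $\Delta$ for the group $G^\lambda$.

### 2.5. The Chern character

We recall the map
$$\operatorname{ch}\colon K(\mathrm{MF}(\mathcal U,f))\to\widehat H(\mathcal U)$$
which enters Theorem 1.1. We use only three of its properties.

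- **(C1)** It is an isomorphism if $\mathcal U$ is a variety.
- **(C2)** It commutes with pull-backs.
- **(C3)** For a line bundle $L$, we have $\operatorname{ch}(L\otimes\xi)=e^{c_1(L)}\operatorname{ch}(\xi)$.

Let $Y$ be a smooth quasi-projective variety, and let $\iota\colon Y_0\to Y$ be the derived zero locus of $f$. By Orlov's theorem, in the functorial form of [BRTV, Section 2], $K^{\rm top}(\mathrm{MF}(Y,f))$ is the cofiber of
$$K^{\rm top}(\operatorname{Perf}Y_0)\to K^{\rm top}(D^b(Y_0)).$$
By dévissage, localization and [Bl, Theorem 1.1], these two spectra are $KU(Y_0)$ and $KU(Y,Y\setminus Y_0)$.

By the projection formula, the map between them is multiplication by the Koszul class of $f$. (It is the Betti realization of a morphism of $\mathrm{KGL}$-modules $\iota^*\mathrm{KGL}\to\iota^!\mathrm{KGL}$, and such a morphism is determined by the image of $1$; see [BRTV, Section 3].) The Koszul class is the pull-back of the Thom class of $(\mathbb C,\mathbb C^*)$, which the usual Chern character sends to the Thom class in cohomology.

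The rational cofiber is therefore the two-periodic cohomology of the cone of $\mathbb Q_{Y_0}\to\iota^!\mathbb Q_Y[2]$. This cone is $\varphi_f^{\rm inv}\mathbb Q$, as one sees by factoring the map through nearby cycles and using $\mathrm{can}\circ\mathrm{var}=1-\mathrm T$. Each step is functorial in $(Y,f)$ and linear over $K^0(Y)$. This gives (C1)–(C3) for varieties.

For a stack $\mathcal U$ with Totaro approximations $Y_n\to\mathcal U$, one defines $\operatorname{ch}(\xi)$ by
$$\operatorname{ch}(\xi)|_{Y_n}=\operatorname{ch}(\xi|_{Y_n}).$$
The same identity then holds on any smooth variety $Y$ over $\mathcal U$, because $H(Y)\to H(Y\times_{\mathcal U}Y_n)$ is injective for $n\gg0$. This gives (C2) and (C3) for stacks, including non-representable maps.

The filtration in Theorem 1.1 is the preimage under $\operatorname{ch}$ of the filtration by degree. So the cycle maps are injective, and their images are the graded pieces of
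$$\operatorname{in}\big(\operatorname{ch}K(\mathbb S(\delta))\big)\subset H(\mathcal X).\tag{2.3}$$

### 2.6. BPS sheaves

Put $\mathcal L=\pi_*\mathbb Q_{\mathcal X}$, and define $\mathcal L_{\mathbf p}$ on $X_{\mathbf p}$ in the same way.

**Theorem 2.1** ([MR], [DM, Theorem A and Section 4.1]).

(a) *For any slope stability, including the trivial one, the map $\mathcal X^{\rm ss}\to X$ is approximated by proper maps from smooth varieties. Hence the push-forward of $\mathbb Q$ along a product of such maps is a sum of shifted simple perverse sheaves, and it commutes with vanishing cycles.*

(b) *The complex $\mathcal L$ lies in perverse degrees $\ge\dim\mathcal X+1$. Its perverse cohomology in degree $\dim\mathcal X+1$ is $\mathrm{IC}_X$ if there is a simple representation of dimension $d$, and is zero otherwise.*

In particular $H(\mathcal X_{\mathbf p})=\Phi(\mathcal L_{\mathbf p})$. If $\mathbf p$ has $k$ blocks, then
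$$\mathcal L_{\mathbf p}\in{}^pD^{\ge\dim\mathcal X_{\mathbf p}+k}.\tag{2.4}$$
We define
$$\mathcal I_{\mathbf p}={}^p\tau^{\le\dim\mathcal X_{\mathbf p}+k}\mathcal L_{\mathbf p},\qquad B_{\mathbf p}=\Phi(\mathcal I_{\mathbf p})\subset H(\mathcal X_{\mathbf p}).$$
The summand $\mathcal I_{\mathbf p}$ is $\mathrm{IC}_{X_{\mathbf p}}[-\dim X_{\mathbf p}]$ if there are simple representations of all the dimensions $d_j$. Otherwise it is zero.

Let $\oplus\colon X_{\mathbf p}\to X$ be the direct sum map, which is finite. Pulling back to $R^{\lambda\ge0}/G^{\lambda\ge0}$ and pushing forward to $\mathcal X$ defines the Hall product [KS]
$$m_{\mathbf p}\colon\oplus_*\mathcal L_{\mathbf p}[\dim\mathcal X_{\mathbf p}]\to\mathcal L[\dim\mathcal X].$$
We also write $m_{\mathbf p}\colon H(\mathcal X_{\mathbf p})\to H(\mathcal X)$ for its image under $\Phi$.

Let $A$ be the unordered partition $\{d_1,\dots,d_k\}$ of $d$, and let $\operatorname{Aut}(A)$ be the group which permutes equal parts. Put
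$$P_A=\big(\oplus_*\mathcal I_{\mathbf p}[\dim\mathcal X_{\mathbf p}]\big)^{\operatorname{Aut}(A)},$$
where the group acts with the Koszul sign rule. When $\mathcal I_{\mathbf p}\neq0$, this is the product of symmetric powers of the complexes $\mathrm{IC}_{X(d_j)}[-1]$. Up to a shift,
$$\Phi(P_A)=\{b\in B_{\mathbf p} : \text{exchanging two equal factors }\mathcal X(d_j)\text{ multiplies }b\text{ by }(-1)^{\dim\mathcal X(d_j)}\}.\tag{2.5}$$

The complexes in Theorem 1.1 are
$$\mathcal{BPS}_{d,\delta}=\bigoplus_{A\in S^d_\delta}\varphi_fP_A[-1],\qquad \mathcal{BPS}^{\rm inv}_{d,\delta}=\bigoplus_{A\in S^d_\delta}\varphi_f^{\rm inv}P_A[-1].$$
By [DM, Theorem C] for the zero potential, the symmetrized Hall products embed $\bigoplus_AP_A$ in $\mathcal L[\dim\mathcal X]$ as a direct summand. This gives the embedding implicit in Theorem 1.1:
$$\bigoplus_{A\in S^d_\delta}\Phi(P_A)\hookrightarrow H(\mathcal X).\tag{2.6}$$
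We need only that (2.6) is injective, and that its image lies in the sum of the spaces $m_{\mathbf p}(B_{\mathbf p})$ with $\mathbf p$ admissible.

### 2.7. The window theorem

The definitions of $n_\lambda$, $\mathbb M(\delta)$ and $\mathbb S(\delta)$ make sense for any self-dual representation $V$ of a connected reductive group $\overline G$.

**Theorem 2.2** ([HLS, Theorem 3.2 and Lemma 2.9]). *Assume that the weights of $V$ span the real weight space. Fix a character for which semistability equals stability, both for $\overline G$ and for its maximal torus. Assume that no integral weight lies on the boundary of*
$$\{\chi : |\langle\lambda,\chi-\delta\rangle|\le n_\lambda/2\text{ for all }\lambda\}.$$
*Then restriction is an equivalence $\mathbb M(\delta)\to D^b(V^{\rm ss}/\overline G)$.*

Suppose that $Y=V^{\rm ss}/\overline G$ is a variety. The theorem says that the sum of the generating bundles restricts to a tilting bundle on $Y$, with the same endomorphism algebra $\Lambda$. Such a bundle identifies $\mathrm{MF}(Y,f)$ with the category of factorizations of $f$ by finitely generated projective $\Lambda$-modules [BDFIK, Hi]. So $\mathbb S(\delta)\to\mathrm{MF}(Y,f)$ is an equivalence up to direct summands. By (C1) and (C2),
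$$K(\mathbb S(\delta))\xrightarrow{\operatorname{ch}}\widehat H(V/\overline G)\to H(Y)\quad\text{is an isomorphism.}\tag{2.7}$$

## 3. The Chern character of quasi-BPS categories

In this section, we show that the Chern character is injective on $K(\mathbb S(\delta))$, and we determine its image.

### 3.1. Windows in cohomology

Let $Z$ be a smooth $T$-variety with an invariant function. The homomorphism $T\times\mathbb C^*\to T$, $(g,s)\mapsto g\lambda_J(s)$, induces maps
$$a_J\colon Z^J/T\times B\mathbb C^*\to Z/T,\qquad a_J^*\colon\widehat H(Z/T)\to\widehat H(Z^J/T)[[t]].$$
Here $t$ is the generator of $H^2(B\mathbb C^*)$. Setting $t=0$ gives the restriction to $Z^J$. For a weight $\chi$, we have $a_J^*\chi=\chi+\chi(J)t$.

**Definition 3.1.** We define two subspaces by conditions imposed for all $J\subset\Omega$:
$$\mathrm{Exp}(\delta)=\Big\{y\in\widehat H(\mathcal X) : a_J^*(Dy)\in\bigoplus_{w\in\Sigma(J)}\widehat H(R^J/T)\,e^{wt}\Big\},$$
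$$\mathrm{Pol}(\delta)=\Big\{y\in H(\mathcal X) : \deg_t a_J^*(\Delta y)<r(J)+\varepsilon(J)\Big\}.$$

**Lemma 3.2.** *We have $\operatorname{ch}K(\mathbb S(\delta))\subset\mathrm{Exp}(\delta)$ and $\operatorname{in}\mathrm{Exp}(\delta)\subset\mathrm{Pol}(\delta)$.*

*Proof.* The restriction functor $\mathbb S(\delta)\to\mathrm{MF}(R^J/T,f)$ is the direct sum of its $\lambda_J$-weight components $F_u$. By (C2) and (C3),
$$a_J^*\operatorname{ch}(\xi)=\sum_u\operatorname{ch}(F_u\xi)\,e^{ut}.$$
Each exponent is $u=\mu(J)$ for a weight $\mu$ of a generator $\Gamma(\chi)$. After multiplication by $D$, the exponents have the form $(\mu+\sigma\rho)(J)$ with $\sigma\in\mathfrak S$.

The weight $\mu+\sigma\rho$ lies in $\rho+M$. It also lies in the convex hull of $\mathfrak S(\chi+\rho)$, which is contained in $\delta+\mathbf W$. So the exponents lie in $\Sigma(J)$.

Now let $0\ne y\in\mathrm{Exp}(\delta)$. Then
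$$\prod_{w\in\Sigma(J)}(\partial_t-w)\;a_J^*(Dy)=0.$$
Since $\partial_t$ lowers the cohomological degree, the lowest component of this equation is
$$\partial_t^{\,r(J)+\varepsilon(J)}a_J^*(\Delta\operatorname{in}(y))=0.$$
Hence $\operatorname{in}(y)\in\mathrm{Pol}(\delta)$. ∎

### 3.2. An upper bound

Fix a slope function such that two non-zero dimension vectors $\le d$ have the same slope only if they are proportional. The stack $\mathcal X$ has a Harder–Narasimhan stratification by smooth substacks [R1]. We represent each Harder–Narasimhan type by an ordered partition $\mathbf p=(J_1,\dots,J_k)$ of $\Omega$.

The stratum of type $\mathbf p$ is a fibration with contractible fibers over
$$\mathcal Z_{\mathbf p}=\prod_j\mathcal X(d_j)^{\rm ss}=Z_{\mathbf p}/G^\lambda,$$
and this fibration commutes with the maps to $X$. The normal bundle of the stratum restricts on $\mathcal Z_{\mathbf p}$ to $N_{\mathbf p}/\mathfrak g^{\lambda<0}$.

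Let $H(\mathcal Z_{\mathbf p})^0$ be the space of classes $z$ such that $a_{J_j}^*z$ is independent of $t$ for every $j$. Suppose that every $d_j$ has an entry equal to $1$. Then $\mathcal Z_{\mathbf p}=Y_{\mathbf p}\times B(\mathbb C^*)^k$, where $Y_{\mathbf p}$ is the product of the moduli spaces of stable representations. This variety is smooth, projective over $X_{\mathbf p}$, and possibly empty.

In this case $H(\mathcal Z_{\mathbf p})=H(Y_{\mathbf p})[h_1,\dots,h_k]$, and $a_{J_j}^*$ is the substitution $h_j\mapsto h_j+t$. Therefore
$$H(\mathcal Z_{\mathbf p})^0=H(Y_{\mathbf p}).\tag{3.1}$$

**Lemma 3.3.** *Summing over the admissible Harder–Narasimhan types, we have*
$$\dim\mathrm{Pol}(\delta)\le\sum_{\mathbf p}\dim H(\mathcal Z_{\mathbf p})^0.$$

*Proof.* For a smooth stack $g\colon\mathcal U\to X$, put $H_X(\mathcal U)=\Phi(g_*\mathbb Q)$. These groups have Gysin sequences, since $\Phi$ is a cohomological functor. They agree on a stratum and on its base $\mathcal Z_{\mathbf p}$. By Theorem 2.1(a), the natural map $H_X(\mathcal U)\to H(\mathcal U)$ is an isomorphism for $\mathcal U=\mathcal X$ and for $\mathcal U=\mathcal Z_{\mathbf p}$.

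Order the strata so that the union $\mathcal U_n$ of the first $n$ is open. Let $F_n\subset\mathrm{Pol}(\delta)$ consist of the classes which vanish in $H_X(\mathcal U_{n-1})$. Let $\mathbf p$ be the type of the $n$-th stratum.

For $y\in F_n$, the class $y|_{\mathcal U_n}$ is the Gysin image of some $z\in H(\mathcal Z_{\mathbf p})$. The Euler class of $\mathfrak g^{\lambda<0}$ is $\pm\Delta/\Delta_{\mathbf p}$. So the self-intersection formula gives
$$\Delta y|_{Z_{\mathbf p}/T}=\pm\,\mathrm{eu}_{\mathbf p}\,\Delta_{\mathbf p}z.\tag{3.2}$$

Let $\beta$ be a weight of $N_{\mathbf p}$. If $\beta(J_j)\ne0$, multiplication by $\beta$ raises $\deg_ta_{J_j}^*$ by exactly one on $H(Z_{\mathbf p}/T)$. Such a $j$ always exists, so $\beta$ is not a zero divisor on this module. It follows that multiplication by $\beta$ preserves $\deg_ta_{J_j}^*$ when $\beta(J_j)=0$.

By (2.2) and (3.2), $z$ is thus determined by $y$. The map $y\mapsto z$ embeds $F_n/F_{n+1}$ in $H(\mathcal Z_{\mathbf p})$.

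Exactly $r(J_j)$ weights of $N_{\mathbf p}$ have $\beta(J_j)\neq0$. Hence the condition $y\in\mathrm{Pol}(\delta)$ gives
$$\deg_ta_{J_j}^*z=\deg_ta_{J_j}^*(\Delta_{\mathbf p}z)<\varepsilon(J_j)\quad\text{for all }j.$$
So $z=0$ unless $\mathbf p$ is admissible, and in that case $z\in H(\mathcal Z_{\mathbf p})^0$. ∎

### 3.3. Generic weights

The connected components of $Q$ define a partition $\mathbf c$ of $\Omega$. We call $\delta$ *generic* if $\kappa(J)=0$ exactly when $J$ is a union of blocks of $\mathbf c$.

**Proposition 3.4.** *Assume that $\delta$ is generic, and that each component of $Q$ has a vertex $i$ with $d^i=1$. Then $\operatorname{ch}\colon K(\mathbb S(\delta))\to\mathrm{Exp}(\delta)$ is an isomorphism. Moreover $\operatorname{in}\mathrm{Exp}(\delta)=\mathrm{Pol}(\delta)$, and this space has dimension $\dim H(Y_{\mathbf c})$.*

*Proof.* Choose one such vertex in each of the $k$ components, and let $\overline G\subset G$ be the subgroup which is trivial at the chosen vertices. Then $G=\overline G\times(\mathbb C^*)^k$. The second factor acts trivially on $R$, and by a single character on all the generators of $\mathbb M(\delta)$. So restriction to $R/\overline G$ identifies $\mathbb S(\delta)$ with the corresponding category for $\overline G$.

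The variety $Y_{\mathbf c}$ is a GIT quotient of $R$ by $\overline G$. The hypotheses of Theorem 2.2 hold:

- The weights span, because each vertex is joined by a path to a chosen vertex.
- Semistability equals stability for $\overline G$ and for its torus, because no proper non-empty subset of a block of $\mathbf c$ has the slope of that block.
- As in (2.1), the polytope of Theorem 2.2 is cut out by the cocharacters $\lambda_J$, where $J$ is non-empty and avoids the chosen vertices. These $J$ have $\kappa(J)\ne0$, so there is no integral weight on the boundary.

By (2.7), the composite $K(\mathbb S(\delta))\to\mathrm{Exp}(\delta)\to H(Y_{\mathbf c})$ is an isomorphism.

The blocks of an admissible Harder–Narasimhan type are unions of blocks of $\mathbf c$. Distinct blocks of $\mathbf c$ have distinct slopes, so a union of two or more of them supports no semistable representation. Thus only $\mathbf c$ contributes in Lemma 3.3. Using Lemma 3.2 and (3.1), we obtain
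$$\dim H(Y_{\mathbf c})=\dim K(\mathbb S(\delta))\le\dim\mathrm{Exp}(\delta)\le\dim\mathrm{Pol}(\delta)\le\dim H(Y_{\mathbf c}).$$
All of these are therefore equalities. ∎

### 3.4. Framed quivers

**Theorem 3.5.** *For all $Q$, $d$, $f$ and $\delta$, the map $\operatorname{ch}\colon K(\mathbb S(\delta))\to\mathrm{Exp}(\delta)$ is an isomorphism.*

*Proof.* We show that this map is a retract of one covered by Proposition 3.4. If $v=\delta(\Omega)$ is not an integer, both sides vanish. So assume that $v\in\mathbb Z$.

Form $Q^+$ by adding a vertex $\infty$ of dimension $1$, with one arrow $\infty\to i$ and one arrow $i\to\infty$ for each $i\in I$. Forgetting the new vertex gives a map $p\colon\mathcal X^+\to\mathcal X$. Setting the new arrows equal to zero gives a section $s$ of $p$. We use the function $f\circ p$ on $\mathcal X^+$.

For small $\eta>0$, put
$$\delta^+=\delta+(\tfrac12-\eta)\sum_{a\in\Omega}(x_a-x_\infty).$$
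Then
$$\delta^++\mathbf W^+=\delta+\mathbf W+\sum_{a\in\Omega}[-\eta,1-\eta]\,(x_a-x_\infty).\tag{3.3}$$
We have $\kappa^+(\Omega^+)=0$, and $\kappa^+(J)=\kappa(J)-\eta\,\#J\neq0$ for $\emptyset\ne J\subset\Omega$. Passing to complements shows that $\delta^+$ is generic. So Proposition 3.4 applies to $Q^+$.

The polytope (3.3) contains $\delta+\mathbf W$. Hence $p^*$ maps $\mathbb S(\delta)$ to $\mathbb S(\delta^+)$, and $\mathrm{Exp}(\delta)$ to $\mathrm{Exp}(\delta^+)$.

Write $s^*=\bigoplus_ws_w^*$ according to the weight of the central cocharacter $\lambda_\Omega$. We claim that $s_v^*$ maps $\mathbb S(\delta^+)$ to $\mathbb S(\delta)$. By (3.3), a generator restricts to a bundle $\mathcal O\otimes\Gamma(\chi)$ with
$$(\chi+\rho-\delta)(J)\ge-r(J)/2-\eta\,\#J\quad\text{for all }J\subset\Omega.$$
The left side lies in a fixed coset of $\mathbb Z$. So for small $\eta$, the term $\eta\,\#J$ can be dropped. If $\chi(\Omega)=v$, the inequality for $\Omega\setminus J$ then reads $(\chi+\rho-\delta)(J)\le r(J)/2$. The claim follows from (2.1).

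Since $s_v^*p^*=\mathrm{id}$, the map $p^*\colon K(\mathbb S(\delta))\to K(\mathbb S(\delta^+))$ is injective. Hence so is $\operatorname{ch}$ on $K(\mathbb S(\delta))$.

Given $y\in\mathrm{Exp}(\delta)$, write $p^*y=\operatorname{ch}(\xi)$ with $\xi\in K(\mathbb S(\delta^+))$. Then $y=\sum_w\operatorname{ch}(s_w^*\xi)$. Applying $a_\Omega^*$ gives
$$y\,e^{vt}=\sum_w\operatorname{ch}(s_w^*\xi)\,e^{wt}.$$
Therefore $y=\operatorname{ch}(s_v^*\xi)$. ∎

## 4. The toric case

In this section, we compute $\operatorname{in}\mathrm{Exp}(\delta)$ when $d^i=1$ for all $i$. Thus $\Omega=I$, $G=T$ and $D=\Delta=1$.

We call a partition $\mathbf p$ *connected* if each block spans a connected subquiver. Since $Q$ is symmetric, this holds exactly when each block supports a simple representation. If $\mathbf p$ is not connected, then $B_{\mathbf p}=0$ and $Y_{\mathbf p}=\emptyset$.

### 4.1. Small resolutions

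**Lemma 4.1.**

(a) *For every $\mathbf p$, we have $\dim H(Y_{\mathbf p})=\dim B_{\mathbf p}$.*

(b) *If $\delta$ is generic, then $\operatorname{in}\mathrm{Exp}(\delta)=B_{\mathbf c}$.*

*Proof.* (a) It suffices to show that $Y_{\mathbf p}\to X_{\mathbf p}$ is a small resolution when $\mathbf p$ is connected. Taking products, we may assume that $Q$ is connected and $\mathbf p$ has one block. The map is an isomorphism over the locus of simple representations.

Consider the locus in $X$ of sums of $l\geq 2$ simple representations with given supports. Let $r$ be the number of pairs of opposite arrows between different supports. This locus has codimension $2r-(l-1)$.

A representation with a given semisimplification in this locus is block triangular for some order of the supports, and we may fix its diagonal blocks. Such representations form finitely many affine spaces of dimension $r$. A torus of dimension $l-1$ acts freely on the stable ones. So the fiber has dimension at most $r-(l-1)$, which is less than half the codimension.

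(b) By (a) and Proposition 3.4, it suffices to show that $B_{\mathbf c}\subset\mathrm{Pol}(\delta)$. Let $k$ be the number of blocks of $\mathbf c$, and let $J\subset\Omega$. Cutting these blocks by $J$ gives a partition $\mathbf q$ with at least $k+1-\varepsilon(J)$ blocks, and $R^J/T=\mathcal X_{\mathbf q}$.

On $B_{\mathbf c}$, the coefficient of $t^n$ in $a_J^*$ is induced by a morphism $\mathcal I_{\mathbf c}\to\oplus_*\mathcal L_{\mathbf q}[-2n]$. The source lies in perverse degree $\dim\mathcal X+k$. By (2.4), the target lies in perverse degrees at least
$$\dim\mathcal X-2r(J)+k+1-\varepsilon(J)+2n.$$
So the morphism vanishes for $n\ge r(J)+\varepsilon(J)$. ∎

### 4.2. Arbitrary weights

For an unordered partition $\mathbf p$ with $k$ blocks, we average the Hall products over the orderings $\mathbf o$ of its blocks:
$$\mu_{\mathbf p}\colon B_{\mathbf p}\otimes\mathbb Q\,\mathrm{eu}_{\mathbf p}\to H(\mathcal X),\qquad b\otimes u\mapsto\frac1{k!}\sum_{\mathbf o}\frac{u}{\mathrm{eu}_{\mathbf o}}\,m_{\mathbf o}(b).$$
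The line $\mathbb Q\,\mathrm{eu}_{\mathbf p}$ does not depend on an ordering, and the ratios $u/\mathrm{eu}_{\mathbf o}$ are rational numbers. These maps involve no choices, so they commute with automorphisms of $Q$ which preserve $f$.

**Theorem 4.2.** *For every admissible ordered partition $\mathbf p$, we have $m_{\mathbf p}(B_{\mathbf p})\subset\operatorname{in}\mathrm{Exp}(\delta)$. Summing over the admissible unordered partitions gives an isomorphism*
$$\bigoplus_{\mathbf p}\mu_{\mathbf p}\colon\bigoplus_{\mathbf p}B_{\mathbf p}\otimes\mathbb Q\,\mathrm{eu}_{\mathbf p}\xrightarrow{\ \cong\ }\operatorname{in}\mathrm{Exp}(\delta).$$

*Proof.* Only connected partitions contribute. By Lemmas 3.2, 3.3 and 4.1(a), together with (3.1),
$$\dim\operatorname{in}\mathrm{Exp}(\delta)\le\sum_{\mathbf p}\dim B_{\mathbf p}.$$
So it suffices to prove the inclusion and the injectivity.

*The inclusion.* The stack $\mathcal X_{\mathbf p}$ is the stack of representations of the quiver $Q'$ obtained by deleting the arrows between different blocks. We mark the data of $Q'$ by primes.

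Let $\nu$ be the half-sum of the weights of $N_{\mathbf p}$. Choose a small $\eta\in M_{\mathbb R}$ such that $\eta(J)=0$ exactly when $J$ is a union of blocks. Put $\delta'=\delta-\nu+\eta$.

There are $r(J)-r'(J)$ weights $\beta$ of $N_{\mathbf p}$ with $\beta(J)=\pm1$, and the others have $\beta(J)=0$. Hence $\kappa'(J)=\kappa(J)+\eta(J)$. Since $\mathbf p$ is admissible, $\delta'$ is generic for $Q'$.

Let $b\in B_{\mathbf p}$ be homogeneous, with $m_{\mathbf p}(b)\ne0$. By Lemma 4.1(b) for $Q'$, we have $b=\operatorname{in}(\widehat b)$ for some $\widehat b\in\mathrm{Exp}(\delta')$. Consider
$$y=\prod_\beta\frac{e^\beta-1}{\beta}\cdot m_{\mathbf p}(\widehat b),$$
where $\beta$ runs over the weights of $N_{\mathbf p}$. Its leading term is $m_{\mathbf p}(b)$, so it remains to check that $y\in\mathrm{Exp}(\delta)$.

The Thom class of $N_{\mathbf p}$ restricts on $N_{\mathbf p}^J$ to the Thom class of $N_{\mathbf p}^J$ times the Euler class of $N_{\mathbf p}/N_{\mathbf p}^J$. Therefore
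$$a_J^*y=\prod_{\beta(J)\ne0}\big(e^{\beta+\beta(J)t}-1\big)\prod_{\beta(J)=0}\frac{e^\beta-1}{\beta}\cdot m_{\mathbf p}^J\big(a_J^*\widehat b\big),$$
where $m^J_{\mathbf p}$ is the Hall product for $R^J$, extended linearly in $t$.

The exponents in the first product are integers within $(r(J)-r'(J))/2$ of $\nu(J)$. Those in $a_J^*\widehat b$ are integers within $r'(J)/2$ of $\delta'(J)$. So the exponents in $a_J^*y$ are integers within $r(J)/2$ of $\delta(J)+\eta(J)$. As $\eta$ is small, they lie in $\Sigma(J)$.

*The injectivity.* The varieties $X_{\mathbf p}$, for $\mathbf p$ connected, are distinct closed subvarieties of $X$. With $r=\dim N_{\mathbf p}$, the map $b\mapsto\mu_{\mathbf p}(b\otimes\mathrm{eu}_{\mathbf p})$ is induced by a morphism
$$\mathcal I_{\mathbf p}[-2r]\to\mathcal L.\tag{4.1}$$
Its composite with the restriction $\mathcal L\to\mathcal L_{\mathbf p}$ is multiplication by $\mathrm{eu}_{\mathbf p}$. At a general point of $X_{\mathbf p}$, the stalk of $\mathcal L_{\mathbf p}$ is $H^*(B(\mathbb C^*)^k)$, and $\mathrm{eu}_{\mathbf p}$ is non-zero in this ring. So (4.1) is non-zero on the stalk in degree $2r$ at such a point.

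The source of (4.1) is a simple perverse sheaf placed in degree $n=2r+\dim X_{\mathbf p}$. The sheaf $\mathcal H^{2r}({}^p\tau^{<n}\mathcal L)$ has support of dimension less than $\dim X_{\mathbf p}$. Hence (4.1) does not factor through ${}^p\tau^{<n}\mathcal L$, and so it is injective on ${}^p\mathcal H^n$.

The simple sheaves for different $\mathbf p$ have different supports. So the sum of the morphisms (4.1) is injective on perverse cohomology. Since $\mathcal L$ is a sum of shifted simple perverse sheaves, this sum is a split monomorphism. It therefore remains injective after applying $\Phi$. ∎

## 5. Topological K-theory of quasi-BPS categories

In this section, we return to an arbitrary dimension vector and prove Theorem 1.1.

Let $\widetilde Q$ be the quiver with vertex set $\Omega$ which has one arrow $(i,n)\to(j,n')$ for each arrow $i\to j$ of $Q$. It is symmetric. Its stack of representations of dimension $(1,\dots,1)$ is $R/T$, on which we use the same function $f$. The group $\mathfrak S$ acts on $\widetilde Q$ and preserves $f$. We mark the objects attached to $\widetilde Q$ by tildes.

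### 5.1. Abelianization of BPS sheaves

**Lemma 5.1.** *For every partition $\mathbf p$ of $\Omega$, multiplication by $\Delta_{\mathbf p}$ identifies $B_{\mathbf p}$ with the $\mathfrak S_{\mathbf p}$-anti-invariant part of $\widetilde B_{\mathbf p}$.*

*Proof.* Let $k$ be the number of blocks, and let $n=\dim G^\lambda/T$. This is also the cohomological degree of $\Delta_{\mathbf p}$. Consider the map
$$q\colon\widetilde X_{\mathbf p}=R^\lambda/\!\!/T\to R^\lambda/\!\!/G^\lambda=X_{\mathbf p}.$$
By Leray–Hirsch, $q_*\widetilde{\mathcal L}_{\mathbf p}=\mathcal L_{\mathbf p}\otimes H^*(G^\lambda/T)$. Multiplication by $\Delta_{\mathbf p}$ identifies $\mathcal L_{\mathbf p}$ with $(q_*\widetilde{\mathcal L}_{\mathbf p})^{\rm sgn}[n]$. Under this identification,
$$\mathcal J=(q_*\widetilde{\mathcal I}_{\mathbf p})^{\rm sgn}[n]$$
is a direct summand of $\mathcal L_{\mathbf p}$. We claim that $\mathcal J=\mathcal I_{\mathbf p}$.

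The complex $\widetilde{\mathcal I}_{\mathbf p}$ lies in perverse degree $\dim\mathcal X_{\mathbf p}+n+k$. The map $q$ is affine, so $q_*$ is right t-exact by Artin's theorem [BBD, Théorème 4.1.1]. Hence $\mathcal J$ lies in perverse degrees $\le\dim\mathcal X_{\mathbf p}+k$. It is therefore a direct summand of $\mathcal I_{\mathbf p}$.

If $\mathcal I_{\mathbf p}=0$, the claim follows. Otherwise $\mathcal I_{\mathbf p}$ is simple up to shift, and we need only show that $\mathcal J\neq0$. Over the open set of tuples of simple representations, $q$ is a fiber bundle with fiber $G^\lambda/T$, and $\widetilde{\mathcal I}_{\mathbf p}$ is the constant sheaf. The sign representation occurs in $H^*(G^\lambda/T)$, so $\mathcal J\ne0$.

Finally, the natural map $\Phi(q_*\mathcal F)\to\Phi(\mathcal F)$ is an isomorphism for $\mathcal F=\widetilde{\mathcal L}_{\mathbf p}$, since both sides are $H(\mathcal X_{\mathbf p})\otimes H^*(G^\lambda/T)$. So it is an isomorphism for the summand $\widetilde{\mathcal I}_{\mathbf p}$. The lemma follows by applying $\Phi$ to the claim. ∎

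### 5.2. Proof of the main theorem

By (2.3) and Theorem 3.5, Theorem 1.1 follows from the next statement by taking graded pieces.

**Theorem 5.2.** *The image of the embedding (2.6) is $\operatorname{in}\mathrm{Exp}(\delta)$.*

*Proof.* We give $\widetilde Q$ the weight $\delta-\rho$. Then
$$\widetilde\kappa(J)=\kappa(J),\qquad\widetilde\Sigma(J)=\Sigma(J)-\rho(J).$$
So $Q$ and $\widetilde Q$ have the same admissible partitions of $\Omega$.

The space $e^\rho\,\widetilde{\mathrm{Exp}}(\delta-\rho)$ consists of the classes $u\in\widehat H(R/T)$ such that each $a_J^*u$ is an exponential sum with exponents in $\Sigma(J)$. It is stable under $\mathfrak S$. By (2.2) and Definition 3.1, its anti-invariant part is $D\cdot\mathrm{Exp}(\delta)$. Taking leading terms gives
$$\Delta\cdot\operatorname{in}\mathrm{Exp}(\delta)=\big(\operatorname{in}\widetilde{\mathrm{Exp}}(\delta-\rho)\big)^{\rm sgn}.\tag{5.1}$$

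We first show that the image of (2.6) lies in $\operatorname{in}\mathrm{Exp}(\delta)$. Factor the push-forward in $m_{\mathbf p}$ as
$$R^{\lambda\ge0}/G^{\lambda\ge0}\to R/G^{\lambda\ge0}\to R/G.$$
After pull-back to $R/T$, the first map gives $\widetilde m_{\mathbf p}$. The second map is a flag bundle. Its push-forward is $H(\mathcal X)$-linear in the Leray–Hirsch decomposition, so it is given by the usual symmetrization formula on polynomials. This yields the shuffle formula, as in [KS]:
$$\Delta\, m_{\mathbf p}(b)=\pm\frac1{\#\mathfrak S_{\mathbf p}}\sum_{\sigma\in\mathfrak S}\operatorname{sgn}(\sigma)\,\sigma\big(\widetilde m_{\mathbf p}(\Delta_{\mathbf p}b)\big).$$
Let $\mathbf p$ be admissible and $b\in B_{\mathbf p}$. By Lemma 5.1 and Theorem 4.2, the right side lies in the space (5.1). So $m_{\mathbf p}(b)\in\operatorname{in}\mathrm{Exp}(\delta)$, which proves the inclusion.

It remains to compare dimensions. The isomorphism of Theorem 4.2 for $\widetilde Q$ is $\mathfrak S$-equivariant. So (5.1) is isomorphic to
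$$\Big(\bigoplus_{\mathbf p}\widetilde B_{\mathbf p}\otimes\mathbb Q\,\mathrm{eu}_{\mathbf p}\Big)^{\rm sgn},$$
where $\mathbf p$ runs over the admissible unordered partitions of $\Omega$.

The $\mathfrak S$-orbits of these partitions correspond to the elements $A\in S^d_\delta$. The stabilizer of a representative $\mathbf p$ is $\mathfrak S_{\mathbf p}\rtimes\operatorname{Aut}(A)$, where $\operatorname{Aut}(A)$ permutes blocks by order-preserving bijections. The orbit contributes the anti-invariants of this stabilizer in $\widetilde B_{\mathbf p}\otimes\mathbb Q\,\mathrm{eu}_{\mathbf p}$.

The group $\mathfrak S_{\mathbf p}$ fixes $\mathrm{eu}_{\mathbf p}$. By Lemma 5.1, its anti-invariants are $\Delta_{\mathbf p}B_{\mathbf p}\otimes\mathbb Q\,\mathrm{eu}_{\mathbf p}$. The exchange of two blocks of dimension vector $d_j$ has the following properties:

- its sign is $(-1)^{\sum_id_j^i}=(-1)^{\dim G(d_j)}$;
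- it fixes $\Delta_{\mathbf p}$;
- it multiplies $\mathrm{eu}_{\mathbf p}$ by $(-1)^{\dim R(d_j)}$, since $\widetilde Q$ has $\dim R(d_j)$ arrows from one of these blocks to the other.

So $\Delta_{\mathbf p}b\otimes\mathrm{eu}_{\mathbf p}$ is anti-invariant exactly when each such exchange multiplies $b$ by $(-1)^{\dim\mathcal X(d_j)}$. By (2.5), the orbit contributes $\Phi(P_A)$. Therefore
$$\dim\operatorname{in}\mathrm{Exp}(\delta)=\sum_{A\in S^d_\delta}\dim\Phi(P_A).$$
Since (2.6) is injective, the inclusion is an equality. ∎

**Corollary 5.3.** *For every $i\in\mathbb Z$,*
$$\dim K_i^{\rm top}(\mathbb S(d;\delta))_{\mathbb Q}=\sum_j\dim H^j(X(d),\mathcal{BPS}_{d,\delta})^{\rm inv},$$
*where the superscript denotes the kernel of $1-\mathrm T$. For every $d$, there is a weight $\delta$ with $S^d_\delta=\{d\}$.*

*Proof.* By Theorems 3.5 and 5.2, the left side is the total dimension of the groups $H^j(X(d),\mathcal{BPS}^{\rm inv}_{d,\delta})$ with $j$ of one parity. Each such group is an extension of the kernel of $1-\mathrm T$ in degree $j+1$ by its cokernel in degree $j$. In each degree, the kernel and cokernel have the same dimension. This proves the formula.

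As $\delta$ varies, $\kappa$ runs over all homomorphisms $\mathbb Z^I\to\mathbb R/\mathbb Z$. The group $\mathbb Z^I/\mathbb Zd$ is the sum of a finite cyclic group and a lattice, so it embeds in $\mathbb R/\mathbb Z$. We may thus arrange that $\ker\kappa=\mathbb Zd$. ∎

## 6. An example

Let $Q$ have one vertex and $2g+1$ loops. Take $d=2$, $f=0$ and $\delta=\frac v2(x_1+x_2)$ with $v\in\mathbb Z$. Put $u=x_1-x_2$. The space $H(\mathcal X)$ consists of two shifted copies of $\mathbb Q[x_1,x_2]^{\mathfrak S_2}$, and we describe one of them.

The space $D\cdot\mathrm{Exp}(\delta)$ is spanned by the series
$$e^\delta\sinh(ju),\qquad 0<j\le g+\tfrac12,\quad j\in\tfrac{v+1}2+\mathbb Z.$$

If $v$ is odd, its leading terms are spanned by $u,u^3,\dots,u^{2g-1}$. These are the anti-invariants in $\langle1,u,\dots,u^{2g}\rangle$, which is the cohomology of the toric small resolution, a vector bundle over $\mathbb P^{2g}$. Dividing by $\Delta=\pm u$ gives the basis $1,u^2,\dots,u^{2g-2}$ of BPS cohomology.

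If $v$ is even, the partition into two blocks is also admissible. It contributes the further leading term $\mathrm{eu}_{\mathbf p}=\pm u^{2g+1}$. Dividing by $\Delta$ gives $u^{2g}$, which is a non-zero multiple of the Hall product of the two unit classes.
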